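\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand\real{\mathbb R}
\newcommand\dup{\,\mathrm d}
\newcommand\poly{(-\Delta)^m|_{\mathrm{DIR}}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Factorization Proof of the Hardy-Rellich Inequality\\
for Polyharmonic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Owen's Hardy-Rellich inequality for the Dirichlet polyharmonic operators of
  an arbitrary open set $\Omega\subseteq\real^N$ is deduced from two
  identities between differential operators, each of which is checked on
  polynomials. The proof needs no first order Hardy inequality, no induction
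  and no Fourier transform. It gives the optimal constant, together with a
  larger potential.
\end{abstract}

\section{Introduction}

The inequalities of Hardy~\cite{Hardy} and Rellich~\cite{Rellich} on the
half-line are the cases $m=1$ and $m=2$ of Birman's inequality~\cite{Birman}
\begin{equation}\label{eqn:birman}
  \int_0^\infty|g^{(m)}(s)|^2\dup s\ge
  A_m\int_0^\infty\frac{|g(s)|^2}{s^{2m}}\dup s,
  \qquad A_m:=\prod_{j=1}^m\big(j-\tfrac12\big)^2,
\end{equation}
which holds for $g\in C_c^\infty((0,\infty))$. Its history and several proofs
can be found in~\cite{GLMW}. Owen~\cite{Owen} extended it to all open sets in
all dimensions, and our purpose is to give a short algebraic proof of his
theorem.

The statement requires two definitions. Throughout, $m$ and $N$ are positive
integers, $\Omega\subseteq\real^N$ is open, $\mathrm d\omega$ is the uniform
probability measure on the unit sphere $S^{N-1}$, and $1/\infty=0$.

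\begin{definition}
  For $f\in C_c^\infty(\Omega)$ put $Q_m(f)=\ip{(-\Delta)^mf}f$. We keep the
  symbol $Q_m$ for the closure of this form in $L^2(\Omega)$, whose domain is
  $W_0^{m,2}(\Omega)$, and write $\poly$ for the corresponding self-adjoint
  operator.
\end{definition}

\begin{definition}
  For $x\in\Omega$ and $\omega\in S^{N-1}$ put
  \[ \tau_\omega(x):=\inf\{s>0:x+s\omega\notin\Omega\},\qquad
     d_\omega(x):=\min\{\tau_\omega(x),\tau_{-\omega}(x)\}. \]
  The pseudodistance $a_m$ and the potential $V_m$ are given by
  \[ a_m^{-2m}:=\int_{S^{N-1}}d_\omega^{-2m}\dup\omega,\qquad
     V_m:=\int_{S^{N-1}}\Big(\frac1{\tau_\omega}+\frac1{\tau_{-\omega}}
     \Big)^{2m}\dup\omega. \]
\end{definition}

The integrands are jointly measurable in $(x,\omega)$. Indeed,
$\tau_\omega(x)>r$ means that the compact segment $[x,x+r\omega]$ lies in
$\Omega$, which is an open condition.

The main theorem of~\cite{Owen} is the quadratic form inequality
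\begin{equation}\label{eqn:owen}
  \poly\ge\frac{K_{m,N}}{a_m^{2m}},\qquad
  K_{m,N}:=\frac1{4^m}\prod_{j=1}^m(N+2j-2)(2j-1).
\end{equation}
The case $m=1$ is due to Davies~\cite{Davies}, as is the idea of working on
each chord of $\Omega$ and averaging over directions. Owen cuts each chord at
its midpoint and argues by induction on $m$, quoting a weighted Hardy
inequality on the two halves at every step. He then recovers $Q_m$ by means
of the Fourier transform and an integral in spherical coordinates.
Barbatis~\cite{Barbatis} follows the same route to obtain remainder terms.
Avkhadiev~\cite{Avkhadiev} gives a different proof of the consequence
of~\eqref{eqn:owen} for convex regions.

We keep the average over directions, which is built into the definition of
$a_m$, and replace the other steps by the identities
\begin{gather}
  \rho^{2m}(-D^2)^m=\prod_{j=1}^m\Big(\big(j-\tfrac12\big)^2-L^2\Big),
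  \label{eqn:factor}\\
  \int_{S^{N-1}}\partial_\omega^{2m}\dup\omega=c_{m,N}\,\Delta^m.
  \label{eqn:mean}
\end{gather}
Here $D=\mathrm d/\mathrm ds$ and $\rho=s(1-s)$ on the interval $(0,1)$, the
operator $L$ is of first order and skew-symmetric for the measure
$\rho^{-2m}\mathrm ds$, and $\partial_\omega=\ip\omega\nabla$.
Since $-L^2\ge0$, the right hand side of~\eqref{eqn:factor} is at least $A_m$.
This deals with the whole chord and with all $m$ derivatives in one step. The
constants in both identities are read off from the action of the operators on
polynomials, and not even the Cauchy-Schwarz inequality is needed.

Because the chord is not cut, both of its ends contribute to the potential.
In Theorem~\ref{thm:main} we therefore obtain
\begin{equation}\label{eqn:strong}
  \poly\ge K_{m,N}V_m.
\end{equation}
This contains~\eqref{eqn:owen}, since $V_m\ge a_m^{-2m}$. If $\Omega$ is
bounded then $V_m>a_m^{-2m}$ everywhere, and $V_m=4^ma_m^{-2m}$ at a point
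about which $\Omega$ is symmetric.

Both identities have classical sources. Formula~\eqref{eqn:factor} is the
version for a bounded interval of the rule
$s^nD^n=sD(sD-1)\cdots(sD-n+1)$ for Euler equations. It expresses the
reduction of $\rho^ny^{(n)}=cy$ to constant coefficients, usually attributed
to Halphen. It is also the one dimensional analogue of the product formula for
the GJMS operators of hyperbolic space, which Lu and Yang~\cite{LuYang} use to
prove inequalities on balls and half-spaces. For other uses of factorizations
and identities, with power weights, see~\cite{AGP,GL}. The case $m=1$ of
Lemma~\ref{thm:chord} goes back to Nehari~\cite{Nehari}, and M\"obius
invariance in higher order is familiar from disconjugacy
theory~\cite{Hadass,Lavie}. Formula~\eqref{eqn:mean} gives the coefficients in
Pizzetti's expansion of spherical means. We therefore claim no novelty for
either lemma on its own. What we have not seen elsewhere is this derivation
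of~\eqref{eqn:owen}, or inequality~\eqref{eqn:strong} for $m,N\ge2$.

\section{The Operator Inequality by Factorization}

We begin with a single chord.

\begin{lemma}\label{thm:chord}
  Let $-\infty\le a<b\le\infty$ and $g\in C_c^\infty((a,b))$. Then
  \[ \int_a^b\big[(-D^2)^mg\big]\,\overline g\dup s\ge
     A_m\int_a^b\Big(\frac1{s-a}+\frac1{b-s}\Big)^{2m}|g|^2\dup s. \]
\end{lemma}

\begin{proof}
  Shrinking the interval around the support of $g$ increases the weight, and
  an affine change of variable multiplies both sides by the same factor. We
  may therefore take $(a,b)=(0,1)$, where the weight is $\rho^{-2m}$ with
  $\rho=s(1-s)$. Put
  \[ L:=\rho D-\big(m-\tfrac12\big)\rho'. \]
  The functions $p_k=s^k(1-s)^{2m-1-k}$, $0\le k<2m$, form a basis of the
  polynomials of degree less than $2m$, and
  \[ Lp_k=\big[k(1-s)-(2m-1-k)s-\big(m-\tfrac12\big)(1-2s)\big]p_k
         =\big(k-m+\tfrac12\big)p_k. \]
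  These eigenvalues are $\pm\frac12,\dots,\pm(m-\frac12)$, so both sides
  of~\eqref{eqn:factor} annihilate every $p_k$. They also have the same
  leading term. Their difference is thus a differential operator of order
  less than $2m$ which annihilates $1,s,\dots,s^{2m-1}$, and so all its
  coefficients vanish. This proves~\eqref{eqn:factor}.

  The operator $L$ is skew-symmetric on $C_c^\infty((0,1))$ for the measure
  $\rho^{-2m}\mathrm ds$, because
  \[ \big(Lu\cdot\overline v+u\cdot\overline{Lv}\big)\rho^{-2m}
     =\big(\rho^{1-2m}u\overline v\big)'. \]
  Expand the product in~\eqref{eqn:factor} as $\sum_{k=0}^me_k(-L^2)^k$, where
  $e_0=A_m$ and every $e_k$ is positive. Then
  \[ \int_0^1\big[(-D^2)^mg\big]\,\overline g\dup s
     =\sum_{k=0}^me_k\int_0^1\frac{|L^kg|^2}{\rho^{2m}}\dup s
     \ge A_m\int_0^1\frac{|g|^2}{\rho^{2m}}\dup s. \qedhere \]
\end{proof}

\begin{lemma}\label{thm:mean}
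  Identity~\eqref{eqn:mean} holds on $C^\infty(\real^N)$, with
  \[ c_{m,N}=\prod_{j=1}^m\frac{2j-1}{N+2j-2}. \]
\end{lemma}

\begin{proof}
  By orthogonal invariance and homogeneity there is a constant $c$ such that
  \begin{equation}\label{eqn:symbol}
    \int_{S^{N-1}}\ip\omega\xi^{2m}\dup\omega=c|\xi|^{2m}.
  \end{equation}
  Both sides are polynomials in $\xi$, so we may replace $\xi$ by $\nabla$.
  Apply the resulting operators to $|x|^{2m}$ at $x=0$. Since
  $|s\omega|^{2m}=s^{2m}$ and $\Delta|x|^{2j}=2j(N+2j-2)|x|^{2j-2}$, we get
  $(2m)!=c\prod_{j=1}^m2j(N+2j-2)$. Hence $c=c_{m,N}$.
\end{proof}

The two lemmas combine to give the operator inequality.

\begin{theorem}\label{thm:main}
  Let $\Omega$ be any open subset of $\real^N$. Then
  \[ Q_m(f)\ge K_{m,N}\int_\Omega V_m|f|^2\dup x
     \ge K_{m,N}\int_\Omega\frac{|f|^2}{a_m^{2m}}\dup x \]
  for all $f\in W_0^{m,2}(\Omega)$.
\end{theorem}

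\begin{proof}
  Suppose first that $f\in C_c^\infty(\Omega)$. A line with direction $\omega$
  meets $\Omega$ in disjoint open intervals, on each of which $f$ has compact
  support and the distances to the two ends are $\tau_{\pm\omega}$. Applying
  Lemma~\ref{thm:chord} to these intervals and integrating over all lines with
  this direction, we obtain
  \[ \ip{(-\partial_\omega^2)^mf}f\ge A_m\int_\Omega
     \Big(\frac1{\tau_\omega}+\frac1{\tau_{-\omega}}\Big)^{2m}|f|^2\dup x. \]
  By Lemma~\ref{thm:mean}, the average of this inequality over $\omega$ is
  \[ c_{m,N}\,Q_m(f)\ge A_m\int_\Omega V_m|f|^2\dup x. \]
  This is the assertion, because $A_m/c_{m,N}=K_{m,N}$ and
  $V_m\ge a_m^{-2m}$. A general $f\in W_0^{m,2}(\Omega)$ is a limit of test
  functions both in the form norm and almost everywhere, so Fatou's lemma
  completes the proof.
\end{proof}

For completeness we add the convex case and the optimality of the constants.
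Both results are Owen's, and the arguments are shortened versions of those
in~\cite{Owen}.

\begin{corollary}\label{thm:convex}
  Let $\Omega\ne\real^N$ be convex, and let $d(x)$ be the distance from $x$ to
  $\real^N\setminus\Omega$. Then $\poly\ge A_md^{-2m}$ as quadratic forms.
\end{corollary}

\begin{proof}
  Given $x\in\Omega$, take a supporting hyperplane at a boundary point nearest
  to $x$, and let $\nu$ be its unit normal. The hyperplane misses $\Omega$ and
  lies within distance $d(x)$ of $x$, so
  $1/d_\omega(x)\ge|\ip\omega\nu|/d(x)$. By~\eqref{eqn:symbol} we have
  $a_m^{-2m}\ge c_{m,N}d^{-2m}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{note}
  Neither constant can be increased. On the half-space $\{x_1>0\}$ we have
  $V_m=a_m^{-2m}=c_{m,N}x_1^{-2m}$ by~\eqref{eqn:symbol}, so
  Theorem~\ref{thm:main} and Corollary~\ref{thm:convex} both say that
  \[ R(f):=Q_m(f)\Big/\int_{x_1>0}x_1^{-2m}|f|^2\dup x\ge A_m. \]
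  Choose non-zero $\phi\in C_c^\infty(\real)$ and
  $\psi\in C_c^\infty(\real^{N-1})$, with $\psi=1$ if $N=1$. For
  $\varepsilon,\eta>0$ put
  \[ f(x)=g(x_1)\psi(\eta x_2,\dots,\eta x_N),\qquad
     g(s)=s^{m-1/2}\phi(\varepsilon\log s). \]
  Then $g^{(m)}(s)=s^{-1/2}\phi_\varepsilon(\varepsilon\log s)$, where
  $\phi_\varepsilon=\prod_{j=1}^m(j-\frac12+\varepsilon D)\phi$. Each
  derivative falling on $\psi$ produces a factor $\eta$, so
  \[ \lim_{\eta\to0}R(f)
     =\frac{\int_0^\infty|g^{(m)}|^2\dup s}{\int_0^\infty s^{-2m}|g|^2\dup s}
     =\frac{\|\phi_\varepsilon\|_2^2}{\|\phi\|_2^2}. \]
  The last quotient tends to $A_m$ as $\varepsilon\to0$.\qed
\end{note}

\end{document}
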